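\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\usepackage[UKenglish]{babel}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{itheo}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{plan*}{Organisation of the article}
\newtheorem*{convnota*}{Conventions \& notations}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\ra}{\rightarrow}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Cf}{\mathbf{C}^{\flat}}
\newcommand{\Qpbar}{\bar{\mathbf{Q}}_p}
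\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Acris}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\Bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Edisc}{E_{\underline{\mathrm{disc}}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Fil}{Fil}

\title{\textbf{Universal norms and Artin-Schreier theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ponsinet's theorems on the Bloch-Kato subgroups and the universal norms of a de Rham representation over a perfectoid field.
The earlier proofs rest on the classification of vector bundles over the Fargues-Fontaine curve.
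We instead reduce the fundamental exact sequence modulo \(p\) to the Artin-Schreier sequence, and conclude by linear algebra over the tilt.
\end{abstract}

{\noindent\small\textbf{Mathematics Subject Classification (2020)} --- Primary: 11R23; Secondary: 11F80, 11S25, 14G45.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a finite extension \(K\) of \(\Qp\), a \(p\)-adic representation \(V\) of its absolute Galois group \(\GG_K\), a \(\GG_K\)-stable lattice \(T \subset V\), and an algebraic extension \(L\) of \(K\) with completion \(\hat L\).
The exponential subgroup
\[
	\HH^1_e(L,V/T) \subset \HH^1(L,V/T)
\]
of Bloch and Kato~\cite{BK} is the analogue for \(V\) of the image of the Kummer map of an Abelian variety.
By Tate duality, it determines a module of universal norms in \(L/K\), whence its role in Iwasawa theory.

For \(V\) de Rham, write \(V/V_0\) for the largest quotient of \(V\) with Hodge-Tate weights \(\leq 0\), put \(T_0 = T \cap V_0\), and consider the natural map
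\[
	\lambda_L : \HH^1(L,V_0/T_0) \ra \HH^1(L,V/T).
\]
When \(T\) is the Tate module of an Abelian variety and \(\hat L\) is perfectoid, Coates and Greenberg~\cite{CG} identified \(\HH^1_e(L,V/T)\) with the image of \(\lambda_L\), and they asked what happens for other representations.
The cyclotomic extension was treated by Perrin-Riou~\cite{PR} and Berger~\cite{Berger05}.
For arbitrary perfectoid fields, one has the following theorem~\cite[Theorem~1]{Pon20}.

\begin{itheo}[Ponsinet] \label{theo:1}
	Suppose that \(\hat L\) is perfectoid and that \(V\) is de Rham with Hodge-Tate weights \(\leq 1\). Then
	\[
		\HH^1_e(L,V/T) = \Img(\lambda_L).
	\]
\end{itheo}

For general weights, the difference between these two groups is expressed through Fontaine's group of points \(\Edisc(V/T)\) and its completion \(E_+(V/T)\), whose definitions are recalled in \S\ref{subsec:BK}. This is \cite[Theorem~2]{Pon20}.

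\begin{itheo}[Ponsinet] \label{theo:2}
	Suppose that \(\hat L\) is perfectoid and that \(V\) is de Rham. Then
	\[
		\frac{\Img(\lambda_L)}{\HH^1_e(L,V/T)} \simeq \Ker\left(\HH^1(L,\Edisc(V/T)) \ra \HH^1(L,E_+(V/T))\right).
	\]
\end{itheo}

Ponsinet attaches to \(V\) a vector bundle over the Fargues-Fontaine curve, studies its Harder-Narasimhan filtration, and applies the classification of equivariant vector bundles over a perfectoid field~\cite{FF}.
His later article~\cite{Pon24} reproves and extends Theorem~\ref{theo:1}, using the same classification together with almost \(\Cp\)-representations.
We know of no other proof in this generality.

This article gives a proof of both theorems in which the curve, slopes and almost \(\Cp\)-representations play no part.
It uses the basic properties of period rings and of de Rham representations, the tilting of Galois groups, and Hilbert's Theorem~90, all of which are also used in~\cite{Pon20}.

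Here is the argument.
The fundamental exact sequence has a connecting map
\[
	\exp_L : \left((\BdR/\BdR^+) \otimes V\right)^{\GG_L} \ra \HH^1(L,V/T).
\]
Let \(\tau_1,\dots,\tau_d\) be a basis of the tangent space \(((\BdR/\BdR^+) \otimes V)^{\GG_K}\), and let \(F\) be the tilt of \(\hat L\).
We may assume \(V = V_0\), which means that no non-zero linear form on \(V\) kills all the \(\tau_j\).
The point is to show that \(\exp_L\) maps \(\sum_j W(\OO_F)[1/p]\,\tau_j\) onto \(\HH^1(L,V/T)\) (Theorem~\ref{theo:surj}).
This takes three steps.
\begin{enumerate}
	\item The fundamental exact sequence has an integral model which maps to the Artin-Schreier sequence by reduction modulo \(p\).
	\item In characteristic \(p\), the Artin-Schreier class of a vector \(y\) is also that of \(\varphi(y)\). A Frobenius-stable \(\OO_F\)-submodule is either the whole space or bounded in some \(\Fp\)-rational direction, and in the second case it has no pole in that direction.
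	\item The \(\tau_j\) determine a lattice in \(V\) for which their reductions modulo \(p\) have a pole in every direction.
\end{enumerate}

Several ingredients come from earlier work.
The comparison of Kummer maps with Artin-Schreier-Witt theory underlies Abrashkin's explicit reciprocity laws~\cite{Abr} (see also~\cite{TR}).
Solving Frobenius equations in period rings is the usual way to study the fundamental exact sequence and the Bloch-Kato exponential~\cite{Fon94a,CC,Berger03}, and step~i) is a variant of these computations.
Lemma~\ref{lemm:lift} is Tate's averaging argument~\cite{Tate} in characteristic \(p\).
The idea of treating the completed tangent space first, and then obtaining Theorem~\ref{theo:1} from the density of \(L\) in \(\hat L\), is Ponsinet's.
Our contribution is to combine steps~ii) and~iii) with step~i) so as to replace the classification of vector bundles.

\begin{plan*}
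	Section~\ref{sec:periods} recalls the period rings and carries out step~i).
	Section~\ref{sec:perf}, which takes place in characteristic \(p\), contains step~ii).
	Section~\ref{sec:norms} contains step~iii), the proofs of Theorems~\ref{theo:1} and~\ref{theo:2}, and the application to universal norms.
\end{plan*}

\begin{convnota*}
	The prime \(p\) is arbitrary.
	Algebraic extensions of \(\Qp\) lie in a fixed algebraic closure \(\Qpbar\), with completion \(\Cp\).
	A valued field \(E\) has valuation ring \(\OO_E\) and maximal ideal \(\mg_E\).
	Galois cohomology is continuous cohomology, and unadorned tensor products are over \(\Zp\).
	If \(\ell\) is a linear form on \(M\), its extensions \(R \otimes M \ra R\) are again written \(\ell\).
	A subset of \(R \otimes M\) is \emph{non-degenerate} if it is killed by no non-zero linear form on \(M\); here \(R\) and \(M\) are vector spaces, both over \(\Qp\) or both over \(\Fp\).
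	The representation \(\Qp(1)\) has Hodge-Tate weight \(1\).
\end{convnota*}

\section{The fundamental exact sequence} \label{sec:periods}

\subsection{\texorpdfstring{\(p\)}{p}-adic period rings} \label{subsec:rings}

We recall some standard material from~\cite{Fon94a}.
The tilt \(\Cf\) of \(\Cp\) is a complete algebraically closed field of characteristic \(p\).
Write \(\OO\) for its valuation ring and \(\mg\) for the maximal ideal of \(\OO\), and put
\[
	\A = W(\OO), \qquad I = \Ker\left(\A \ra W(\OO/\mg)\right) = \Big\{ \sum_{i \geq 0} p^i[a_i] : a_i \in \mg \Big\}.
\]
Both are \(p\)-adically complete and \(p\)-torsion free, the Frobenius \(\varphi\) is bijective on both, and \(I/pI = \mg\).
Let \(\varepsilon, p^\flat \in \OO\) be given by compatible systems of primitive \(p^n\)-th roots of unity and of \(p^n\)-th roots of \(p\), and put
\[
	\mu = [\varepsilon]-1, \qquad \xi = \mu/\varphi^{-1}(\mu) = 1 + [\varepsilon^{1/p}] + \dots + [\varepsilon^{1/p}]^{p-1}.
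\]
The ideals \(\mu\A\) and \(\xi\A\) are \(\GG_K\)-stable, and \(\xi \equiv p \bmod I\).
The kernel of the surjection \(\theta : \A \ra \OO_{\Cp}\) is generated by \(\xi\), and also by \(p - [p^\flat]\).

The \(\xi\)-adic completion \(\BdR^+\) of \(\A[1/p]\) is a discrete valuation ring containing \(\Qpbar\), with residue field \(\Cp\), uniformiser \(t = \log(1+\mu)\) and field of fractions \(\BdR\).
The element \(\varphi^{-1}(\mu)\) is a unit in \(\BdR^+\), as its image under \(\theta\) is non-zero.
Let \(\Acris \subset \BdR^+\) be the \(p\)-adic completion of the divided power envelope of \(\A\) along \(\Ker(\theta)\).
The Frobenius extends to \(\Acris\), to \(\Bcris^+ = \Acris[1/p]\) and to \(\Bcris = \Bcris^+[1/t]\).
With \(\Be = \Bcris^{\varphi = 1}\), the \emph{fundamental exact sequence} reads
\begin{equation} \label{eq:funda}
	0 \ra \Qp \ra \Be \ra \BdR/\BdR^+ \ra 0.
\end{equation}
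After tensoring with \(V\), it has a connecting map
\[
	\delta_L : \left((\BdR/\BdR^+) \otimes V\right)^{\GG_L} \ra \HH^1(L,V),
\]
and \(\exp_L\) is the composite of \(\delta_L\) with \(\HH^1(L,V) \ra \HH^1(L,V/T)\).

The next lemma is well known.

\begin{lemm} \label{lemm:cris}
	The element \(\mu\) is invertible in \(\Bcris\), and \(\varphi(\xi) \in p\Acris^\times\).
	For every \(a \in I\), the sequence \(\varphi^n(a)\) tends \(p\)-adically to \(0\) in \(\Acris\).
\end{lemm}
\begin{proof}
	Since \(\mu^n \in n!\Acris\), the series \(t/\mu = \sum_{n \geq 0} (-\mu)^n/(n+1)\) converges in \(\Bcris^+\), so \(\mu\) divides \(t\).
	Both \(p\) and \([p^\flat]-p\) have divided powers in \(\Acris\), hence \([p^\flat]^n \in n!\Acris\).
	In particular, \(([p^\flat]^p/p)^n\) lies in \(p^{-n}(pn)!\Acris = n!\Acris\) and tends to \(0\).
	Thus \(\varphi(p-[p^\flat]) = p(1-[p^\flat]^p/p)\) lies in \(p\Acris^\times\), and so does \(\varphi(\xi)\).
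	Finally, if \(a = \sum p^i[a_i] \in I\), then each \([a_i]^{p^n}\) is divisible by any given power of \([p^\flat]\) for \(n\) large, and these powers tend to \(0\).
\end{proof}

\subsection{Reduction modulo \texorpdfstring{\(p\)}{p}} \label{subsec:model}

Fix an integer \(h \geq 1\), and put
\[
	P = \xi^{-h}\A/\A, \qquad P^\circ = \xi^{-h}I/I.
\]
The module \(P\) is a successive extension of copies of \(\OO_{\Cp}\), so it is \(p\)-torsion free and \(p\)-adically separated.
By the definition of \(\BdR^+\), we have \(P[1/p] = t^{-h}\BdR^+/\BdR^+\).
Since \(\xi \equiv p \bmod I\) and \(\A/I\) is \(p\)-torsion free, the map \(P^\circ \ra P\) is injective, and
\begin{equation} \label{eq:PP}
	IP + p^hP \subset P^\circ \subset P \subset \BdR/\BdR^+.
\end{equation}
The ring \(\A[1/\mu]\) is contained in \(W(\Cf)\).
Reduction modulo \(p\), denoted by a bar, therefore gives a map \(P^\circ \ra \Cf/\mg\) and an injection
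\begin{equation} \label{eq:Pmodp}
	P/pP = \bar\xi^{-h}\OO/\OO \subset \Cf/\OO.
\end{equation}

The operator \(1-\varphi^{-1}\) is bijective on \(\mg\), with inverse \(-\sum_{n \geq 1} \varphi^n\).
By \(p\)-adic completeness, it is bijective on \(I\).
It is surjective on \(\Cf\) with kernel \(\Fp\), hence also on \(\Cf/\mg\) with kernel \(\Fp\).
For a finite dimensional \(\Fp\)-representation \(M\) of \(\GG_L\), we thus have a connecting map
\[
	\partial_L : \left((\Cf/\mg) \otimes M\right)^{\GG_L} \ra \HH^1(L,M).
\]

\begin{prop} \label{prop:model}
	Let \(X = \{x \in \mu^{-h}\A : x - \varphi^{-1}(x) \in \xi^{-h}I\}\).
	There is a commutative diagram of \(\Zp[\GG_K]\)-modules with exact rows
	\[
		\begin{tikzcd}
			0 \ar{r} & \Qp \ar{r} & \Be \ar{r} & \BdR/\BdR^+ \ar{r} & 0 \\
			0 \ar{r} & \Zp \ar{r} \ar[hook]{u} \ar{d} & X/I \ar{r}{1-\varphi^{-1}} \ar{u}{\iota} \ar{d} & P^\circ \ar{r} \ar[hook]{u} \ar{d} & 0 \\
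			0 \ar{r} & \Fp \ar{r} & \Cf/\mg \ar{r}{1-\varphi^{-1}} & \Cf/\mg \ar{r} & 0,
		\end{tikzcd}
	\]
	in which the downward maps are reduction modulo \(p\).
\end{prop}
\begin{proof}
	For \(u \in \A\), we have
	\[
		(1-\varphi^{-1})(\mu^{-h}u) = \mu^{-h}\left(u - \xi^h\varphi^{-1}(u)\right).
	\]
	The \(\Zp\)-linear endomorphism \(u \mapsto u - \xi^h\varphi^{-1}(u)\) of \(\A\) is surjective modulo \(p\), because \(v^p - \bar\xi^h v = w\) has a root \(v \in \OO\) for each \(w \in \OO\).
	By completeness it is surjective.
	Hence \(1-\varphi^{-1}\) maps \(X\) onto \(\xi^{-h}I \subset \mu^{-h}\A\), with kernel \(W(\Cf)^{\varphi=1} = \Zp\).
	As \(1-\varphi^{-1}\) is bijective on \(I\), the middle row is exact.
	The lower squares clearly commute.

	It remains to define \(\iota\), which will be \(x \mapsto \lim \varphi^n(x)\).
	Let \(x \in X\), and write \(y = x - \varphi^{-1}(x) = \xi^{-h}a\) with \(a \in I\).
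	By Lemma~\ref{lemm:cris}, we may view \(x\) and \(y\) in \(\Bcris\), we have \(\varphi^n(y) \in p^{-h}\varphi^n(a)\Acris\) for \(n \geq 1\), and the series \(\sum_{n \geq 1}\varphi^n(y)\) converges in \(p^{-h}\Acris\).
	Put
	\[
		\iota(x) = x + \sum_{n \geq 1} \varphi^n(y) \in \Bcris.
	\]
	This is \(\Zp\)-linear and \(\GG_K\)-equivariant in \(x\).
	From \(\varphi(x) = x + \varphi(y)\), we see that \(\iota(x) \in \Be\) and that the partial sums are the \(\varphi^n(x)\).
	So \(\iota\) is the identity on \(\Zp\), and it vanishes on \(I\) by Lemma~\ref{lemm:cris}.
	Finally,
	\[
		\iota(x) - y = \varphi^{-1}(x) + \sum_{n \geq 1}\varphi^n(y)
	\]
	belongs to \(\BdR^+\), because \(\varphi^{-1}(x) \in \varphi^{-1}(\mu)^{-h}\A \subset \BdR^+\).
	Thus the upper squares commute.
\end{proof}

\begin{coro} \label{coro:model}
	Let \(S\) be a \(\GG_K\)-stable lattice in \(V\).
	There is a homomorphism
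	\[
		c : (P^\circ \otimes S)^{\GG_L} \ra \HH^1(L,S)
	\]
	such that \(c(y)\) has image \(\delta_L(y)\) in \(\HH^1(L,V)\) and image \(\partial_L(\bar y)\) in \(\HH^1(L,S/pS)\).
	In particular, \(\exp_L\) vanishes on \((P^\circ \otimes T)^{\GG_L}\).
\end{coro}
\begin{proof}
	Tensor the diagram with \(S\), lift \(y\) to \(x \in (X/I) \otimes S\), and let \(c(y)\) be the class of \(g \mapsto (g-1)x \in S\).
	This cocycle equals \(g \mapsto (g-1)\iota(x)\), so it is continuous and represents \(\delta_L(y)\).
	Its reduction \(g \mapsto (g-1)\bar x\) represents \(\partial_L(\bar y)\).
	For the last assertion, take \(S = T\).
\end{proof}

\section{Cohomology of perfectoid fields modulo \texorpdfstring{\(p\)}{p}} \label{sec:perf}

Throughout this section, \(\hat L\) is perfectoid and \(M\) is a finite dimensional \(\Fp\)-representation of \(\GG_L\).

\subsection{Artin-Schreier theory} \label{subsec:AS}

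We use the tilting correspondence for fields in the following form (see \cite[\S 3, in particular Theorem~3.7]{Scholze} or \cite[\S 3.5]{KL}).

\begin{theo}[Scholze, Kedlaya \& Liu] \label{theo:tilt}
	The tilt \(F \subset \Cf\) of \(\hat L\) is a perfect field, complete for a non-trivial absolute value.
	Its algebraic closure \(\bar F\) in \(\Cf\) is dense, and the action of \(\GG_L\) on \(\Cf\) identifies \(\GG_L\) with \(\Gal(\bar F/F)\).
\end{theo}

Let \(D = (\bar F \otimes M)^{\GG_L}\), an \(F\)-vector space on which \(\varphi = \varphi \otimes 1\) is bijective.
By Galois descent, \(\bar F \otimes_F D = \bar F \otimes M\), so this module has no cohomology in positive degree.
The Artin-Schreier sequence
\[
	0 \ra M \ra \bar F \otimes M \xrightarrow{1-\varphi^{-1}} \bar F \otimes M \ra 0
\]
then gives
\begin{equation} \label{eq:AS}
	D/(\varphi-1)D \simeq \HH^1(L,M), \qquad \HH^2(L,M) = 0.
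\end{equation}
By functoriality, the isomorphism is induced by reduction modulo \(\mg\) followed by \(\partial_L\).
By d\'evissage and passage to the limit, \(\HH^2(L,\cdot)\) vanishes on all discrete \(p\)-primary torsion modules.

\begin{lemm} \label{lemm:lift}
	The map \(D \ra ((\Cf/\mg) \otimes M)^{\GG_L}\) is surjective.
\end{lemm}
\begin{proof}
	By density, an invariant class has a representative \(x \in \bar F \otimes M\).
	It is fixed by \(\Gal(\bar F/F')\) for some finite Galois extension \(F'/F\), with group \(G\), and \((g-1)x \in \mg \otimes M\) for all \(g \in G\).
	Choose \(z \in F'\) of trace \(1\).
	The elements \(z^{1/p^n} \in F'\) also have trace \(1\), and their absolute values tend to \(1\).
	We may therefore assume that \(g(z)\,(g-1)x \in \mg \otimes M\) for all \(g \in G\).
	Then \(\sum_{g \in G} g(zx) = x + \sum_{g \in G} g(z)\,(g-1)x\) lies in \(D\) and has the same class as \(x\).
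\end{proof}

\subsection{Frobenius-stable submodules} \label{subsec:key}

\begin{lemm} \label{lemm:bounded}
	Let \(E\) be a field, complete for a non-trivial non-Archimedean absolute value.
	If a sub-\(\OO_E\)-module \(N\) of a finite dimensional \(E\)-vector space contains no line, then it is bounded.
\end{lemm}
\begin{proof}
	On the span of \(N\), the seminorm \(\|x\| = \inf\{|a| : a \in E^\times,\ x \in aN\}\) is a norm, since \(\|x\| = 0\) implies \(Ex \subset N\).
	Its closed unit ball contains \(N\), and all norms on a finite dimensional \(E\)-vector space are equivalent.
\end{proof}

For \(a \in \mg_F\) and \(\sigma \in (\Cf/\OO) \otimes M\), the product \(a\sigma\) is well defined in \((\Cf/\mg) \otimes M\).
This is its meaning in the next proposition, which is the heart of the proof.

\begin{prop} \label{prop:key}
	Let \(\sigma_1,\dots,\sigma_d\) be a non-degenerate family of \(\GG_L\)-invariant elements of \((\Cf/\OO) \otimes M\).
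	Then
	\[
		\partial_L\left(\mg_F\sigma_1 + \dots + \mg_F\sigma_d\right) = \HH^1(L,M).
	\]
\end{prop}
\begin{proof}
	Let \(N_0\) be the inverse image of \(\sum_j \mg_F\sigma_j\) in \(D\), and let \(N = \sum_{n \geq 0}\varphi^n(N_0)\).
	As \(F\) is perfect, \(N\) is an \(\OO_F\)-module.
	By~\eqref{eq:AS}, the modules \(N_0\) and \(N\) have the same image in \(\HH^1(L,M)\), and it suffices to prove that \(N = D\).

	Suppose not, and let \(D' \neq D\) be the largest \(F\)-subspace contained in \(N\).
	Since \(\varphi(D')\) is an \(F\)-subspace of \(N\) of the same dimension, \(\varphi(D') = D'\).
	The proper subspace \(\bar F \otimes_F D'\) of \(\bar F \otimes M\) is then defined over \(\Fp\), because its reduced echelon basis with respect to a basis of \(M\) is unique, hence fixed by \(\varphi\).
	So some non-zero linear form \(\ell : M \ra \Fp\) kills \(D'\).

	The submodule \(N/D'\) of \(D/D'\) contains no line, so it is bounded by Lemma~\ref{lemm:bounded}.
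	Hence \(\ell(N)\) is a bounded subset of \(\bar F\).
	It is stable under \(x \mapsto x^p\), since \(\ell\) commutes with \(\varphi\).
	Therefore \(\ell(N) \subset \OO\).

	Let \(x_j \in \Cf\) represent \(\ell(\sigma_j)\).
	For \(a \in \mg_F\), the element \(a\sigma_j\) lifts to \(N_0\) by Lemma~\ref{lemm:lift}, so \(|ax_j| \leq 1\).
	As \(F\) is perfect, \(|a|\) can be taken arbitrarily close to \(1\).
	Thus \(x_j \in \OO\), that is, \(\ell(\sigma_j) = 0\) for every \(j\).
	This contradicts non-degeneracy.
\end{proof}

\section{Bloch-Kato subgroups and universal norms} \label{sec:norms}

\subsection{Surjectivity of the exponential map} \label{subsec:surj}

The \emph{tangent space} of \(V\) is the \(K\)-vector space \(t_V = ((\BdR/\BdR^+) \otimes V)^{\GG_K}\).
In this subsection, \(V\) need not be de Rham.

\begin{theo} \label{theo:surj}
	Suppose that \(\hat L\) is perfectoid with tilt \(F\), and let \(\tau_1,\dots,\tau_d \in t_V\) be a non-degenerate family.
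	Then every element of \(\HH^1(L,V/T)\) is of the form
	\[
		\exp_L(a_1\tau_1 + \dots + a_d\tau_d), \qquad a_j \in W(\OO_F)[1/p].
	\]
\end{theo}
\begin{proof}
	We first choose a lattice adapted to the \(\tau_j\).
	Take \(h \geq 1\) such that \(t^h\) kills every \(\tau_j\), let \(P\) and \(P^\circ\) be as in \S\ref{subsec:model}, and put
	\[
		\Lambda = \{\ell \in \Hom_{\Qp}(V,\Qp) : \ell(\tau_j) \in P \text{ for all } j\}.
	\]
	This \(\Zp\)-module is \(\GG_K\)-stable, since the \(\tau_j\) are invariant.
	It spans the dual of \(V\), since \(P[1/p] = t^{-h}\BdR^+/\BdR^+\).
	It contains no line, since \(\bigcap_n p^nP = 0\) and the family is non-degenerate.
	By Lemma~\ref{lemm:bounded}, it is a lattice.
	Let \(S \subset V\) be the dual lattice, so that \(\tau_j \in P \otimes S\), and let \(M = S/pS\).

	A non-zero linear form on \(M\) lifts to some \(\ell \in \Lambda\) with \(p^{-1}\ell \notin \Lambda\), which means that \(\ell(\tau_j) \notin pP\) for some \(j\).
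	By~\eqref{eq:Pmodp}, the reductions \(\bar\tau_j \in (\Cf/\OO) \otimes M\) therefore form a non-degenerate family.

	Let \(Y\) be the group generated by the \([a]\tau_j\) for \(a \in \mg_F\) and \(1 \leq j \leq d\).
	By~\eqref{eq:PP}, it lies in \((P^\circ \otimes S)^{\GG_L}\), so the map \(c\) of Corollary~\ref{coro:model} induces homomorphisms
	\[
		c_n : Y \ra \HH^1(L,S/p^nS), \qquad n \geq 1.
	\]
	We have \(c_1([a]\tau_j) = \partial_L(a\bar\tau_j)\), so \(c_1\) is surjective by Proposition~\ref{prop:key}.
	In the exact sequence
	\[
		\HH^1(L,S/p^nS) \xrightarrow{p} \HH^1(L,S/p^{n+1}S) \ra \HH^1(L,S/pS),
	\]
	the first map sends \(c_n(y)\) to \(c_{n+1}(py)\), and the second sends \(c_{n+1}(y)\) to \(c_1(y)\).
	By induction, every \(c_n\) is surjective.

	Choose \(k\) such that \(S' = p^kS\) is contained in \(T\).
	The module \(V/S'\) is the union of the images of the maps \(p^{k-n} : S/p^nS \ra V/S'\), and these maps send \(c_n(y)\) to the image of \(\delta_L(p^{k-n}y)\).
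	Hence \(\delta_L(Y[1/p])\) maps onto \(\HH^1(L,V/S')\).
	This group in turn maps onto \(\HH^1(L,V/T)\), because \(\HH^2(L,T/S') = 0\).
\end{proof}

\subsection{The Bloch-Kato subgroup and groups of points} \label{subsec:BK}

From now on, \(V\) is de Rham.
We use the following standard facts (\cite{Fon94b} and \cite[Lemma~3.8.1]{BK}): quotients of \(V\) are de Rham, the functor \(\DdR\) is exact on de Rham representations, and \(t_V = \DdR(V)/\Fil^0\DdR(V)\).
In particular, \(t_V\) is finite dimensional and, for \(h \geq 0\),
\begin{equation} \label{eq:weights}
	V \text{ has Hodge-Tate weights} \leq h \iff t^h \text{ kills } t_V,
\end{equation}
as both conditions say that \(\Fil^{-h}\DdR(V) = \DdR(V)\).

\begin{lemm} \label{lemm:V0}
	The space \(t_V\) is contained in \((\BdR/\BdR^+) \otimes V_0\), and is non-degenerate as a subset of it.
\end{lemm}
\begin{proof}
	Let \(U\) be the smallest subspace of \(V\) such that \(t_V \subset (\BdR/\BdR^+) \otimes U\).
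	It is \(\GG_K\)-stable, and we must show that \(U = V_0\).
	For a subrepresentation \(V'\) of \(V\), the map \(t_V \ra t_{V/V'}\) is surjective.
	So \(U \subset V'\) if and only if \(t_{V/V'} = 0\), which by~\eqref{eq:weights} means that \(V/V'\) has weights \(\leq 0\).
\end{proof}

Inside \((\BdR/\BdR^+) \otimes V\), write \(\hat t_V\) for the \(\BdR^+\)-span of \(t_V\), and \(t_V(L)\) for its \(L\)-span.
If \(K'/K\) is finite, Galois descent gives
\[
	\left((\BdR/\BdR^+) \otimes V\right)^{\GG_{K'}} = t_V(K') \simeq K' \otimes_K t_V.
\]
By definition, \(\HH^1_e(K',V/T)\) is the image in \(\HH^1(K',V/T)\) of the kernel of \(\HH^1(K',V) \ra \HH^1(K',\Be \otimes V)\).
By~\eqref{eq:funda}, it equals \(\exp_{K'}(t_V(K'))\).
The group \(\HH^1_e(L,V/T)\) is defined as the direct limit of these groups for \(K' \subset L\), so
\begin{equation} \label{eq:He}
	\HH^1_e(L,V/T) = \exp_L(t_V(L)).
\end{equation}

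Fontaine's groups \(\Edisc(V/T)\) and \(E_+(V/T)\) (\cite[\S 8]{Fon03}, \cite[\S 3.1]{Pon20}) are the inverse images of \(t_V(\Qpbar)\) and \(\hat t_V\) in \((\Be \otimes V)/T\).
The first carries the discrete topology and the second the subspace topology.
They fit into the exact sequences
\begin{gather}
	0 \ra V/T \ra \Edisc(V/T) \ra t_V(\Qpbar) \ra 0, \label{eq:Edisc} \\
	0 \ra V/T \ra E_+(V/T) \ra \hat t_V \ra 0, \label{eq:Eplus}
\end{gather}
whose connecting maps are restrictions of \(\exp_L\).

\subsection{Universal norms} \label{subsec:norms}

Assume that \(\hat L\) is perfectoid, and fix a \(K\)-basis \(\tau_1,\dots,\tau_d\) of \(t_V\).

\begin{prop} \label{prop:image}
	We have
	\[
		\Img(\lambda_L) = \exp_L\Big(\sum_j W(\OO_F)[1/p]\,\tau_j\Big) = \exp_L\big((\hat t_V)^{\GG_L}\big).
	\]
\end{prop}
\begin{proof}
	By Lemma~\ref{lemm:V0}, Theorem~\ref{theo:surj} applies to \(V_0\), \(T_0\) and the \(\tau_j\), so the first group is contained in the second.
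	The second is contained in the third, since \(\GG_L\) fixes \(W(\OO_F)\).
	The third is contained in the first, since \(\hat t_V \subset (\BdR/\BdR^+) \otimes V_0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
	Since \(\HH^1(L,\Qpbar) = 0\), the sequence~\eqref{eq:Edisc} and the equality~\eqref{eq:He} give
	\[
		\HH^1(L,V/T)/\HH^1_e(L,V/T) \simeq \HH^1(L,\Edisc(V/T)).
	\]
	By~\eqref{eq:Eplus} and Proposition~\ref{prop:image}, the kernel of \(\HH^1(L,V/T) \ra \HH^1(L,E_+(V/T))\) is \(\Img(\lambda_L)\).
	The displayed isomorphism thus carries \(\Img(\lambda_L)/\HH^1_e(L,V/T)\) onto the kernel in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
	By~\eqref{eq:He} and Proposition~\ref{prop:image}, it suffices to show that \(\exp_L(a\tau) \in \exp_L(t_V(L))\) for \(a \in W(\OO_F)[1/p]\) and \(\tau \in t_V\).
	Take \(h = 1\) in \S\ref{subsec:model}.
	By~\eqref{eq:weights}, the element \(\tau\) lies in \(P[1/p] \otimes T\), on which \(\BdR^+\) acts through \(\theta\).
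	Choose \(k\) such that \(p^k\tau \in pP \otimes T\).
	Since \(\theta(a) \in \hat L\), we can write \(\theta(a) = b + p^ku\) with \(b \in L\) and \(u \in \OO_{\hat L}\).
	Then \(a\tau - b\tau = up^k\tau\) is \(\GG_L\)-invariant and lies in \(pP \otimes T \subset P^\circ \otimes T\).
	By Corollary~\ref{coro:model}, we get \(\exp_L(a\tau) = \exp_L(b\tau)\).
\end{proof}

\begin{rema}
	Suppose that the weights of \(V\) are \(\leq h\) and that \(L\) is dense in \((\BdR^+/t^h\BdR^+)^{\GG_L}\).
	The last proof still applies: choose \(k\) with \(p^k\tau \in p^hP \otimes T\), and write \(a \equiv b + p^ku \bmod t^h\) with \(b \in L\) and \(u \in \A\).
	So \(\HH^1_e(L,V/T) = \Img(\lambda_L)\) in this case too, as was shown in~\cite[\S 1.2]{Pon24}.
\end{rema}

As in~\cite[\S 3.5]{Pon20}, duality turns Theorem~\ref{theo:1} into a computation of universal norms.
Write \(\HH^1_g(K',T)\) for the kernel of \(\HH^1(K',T) \ra \HH^1(K',\BdR \otimes V)\).
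Let \(\Fil^1V\) be the largest subrepresentation of \(V\) with weights \(\geq 1\), and put \(\Fil^1T = T \cap \Fil^1V\).

\begin{coro}
	Suppose that \(\hat L\) is perfectoid and that \(V\) is de Rham with Hodge-Tate weights \(\geq 0\). Then
	\[
		\varprojlim_{K'} \HH^1(K',\Fil^1T) \simeq \varprojlim_{K'} \HH^1_g(K',T),
	\]
	the limits being taken under corestriction over the finite subextensions \(K'\) of \(L/K\).
\end{coro}
\begin{proof}
	Put \(T' = \Hom_{\Zp}(T,\Zp(1))\) and \(V' = T'[1/p]\).
	The weights of \(V'\) are \(\leq 1\).
	Theorem~\ref{theo:1} and the vanishing of \(\HH^2(L,V'_0/T'_0)\) give an exact sequence
	\[
		0 \ra \HH^1_e(L,V'/T') \ra \HH^1(L,V'/T') \ra \HH^1(L,V'/(V'_0+T')) \ra 0.
	\]
	The modules \(V'/T'\) and \(V'/(V'_0+T')\) are the Cartier duals of \(T\) and \(\Fil^1T\).
	By Tate local duality, the last two terms are dual to \(\varprojlim \HH^1(K',T)\) and \(\varprojlim \HH^1(K',\Fil^1T)\).
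	The annihilator of the first term is \(\varprojlim \HH^1_g(K',T)\) by~\cite[Proposition~3.8]{BK}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr}
V.~Abrashkin, \emph{Explicit formulas for the Hilbert symbol of a formal group over the Witt vectors}, Izv. Math. \textbf{61} (1997), 463--515.

\bibitem{Berger03}
L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Volume Kato (2003), 99--129.

\bibitem{Berger05}
L.~Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France \textbf{133} (2005), 601--618.

\bibitem{BK}
S.~Bloch and K.~Kato, \emph{\(L\)-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990, 333--400.

\bibitem{CC}
F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations \(p\)-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999), 241--268.

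\bibitem{CG}
J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem{FF}
L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge \(p\)-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem{Fon94a}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes \(p\)-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem{Fon94b}
J.-M.~Fontaine, \emph{Repr\'esentations \(p\)-adiques semi-stables}, Ast\'erisque \textbf{223} (1994), 113--184.

\bibitem{Fon03}
J.-M.~Fontaine, \emph{Presque \(\Cp\)-repr\'esentations}, Doc. Math., Extra Volume Kato (2003), 285--385.

\bibitem{KL}
K.~S.~Kedlaya and R.~Liu, \emph{Relative \(p\)-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem{PR}
B.~Perrin-Riou, \emph{Repr\'esentations \(p\)-adiques et normes universelles. I. Le cas cristallin}, J. Amer. Math. Soc. \textbf{13} (2000), 533--551.

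\bibitem{Pon20}
G.~Ponsinet, \emph{Universal norms and the Fargues-Fontaine curve}, arXiv:2010.02292 (2020).

\bibitem{Pon24}
G.~Ponsinet, \emph{Bloch-Kato groups over perfectoid fields and Galois theory of \(p\)-adic periods}, arXiv:2412.00227 (2024).

\bibitem{Scholze}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem{Tate}
J.~Tate, \emph{\(p\)-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{TR}
F.~Tavares Ribeiro, \emph{An explicit formula for the Hilbert symbol of a formal group}, arXiv:0811.3132 (2008).

\end{thebibliography}

\end{document}
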